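\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage[left=1.25in, right=1.25in, top=1.0in, bottom=1.15in]{geometry}
\usepackage[citecolor=blue, colorlinks=true, linkcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathsf Z}
\renewcommand{\SS}{\mathsf S}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\1}{\mathbf 1}
\newcommand{\me}{\mathrm e}
\newcommand{\hb}{\hat\beta}
\newcommand{\hR}{\hat R}
\newcommand{\hY}{\hat Y}
\newcommand{\hz}{\hat z}
\newcommand{\ha}{\hat a}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

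\begin{document}

\title[Necessary and Sufficient Conditions for Stability]{The Income Fluctuation Problem with Capital Income Risk: Necessary and Sufficient Conditions for Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the wealth process of a household with random returns, earnings and discount factors is globally stable. Under constant relative risk aversion (CRRA) and a general Markov environment, the threshold is the sign of $\Lambda$, the expected log growth rate of a very large fortune, which is computed from primitives. No impatience or density condition is needed. For finite-state environments we also settle the critical case $\Lambda=0$, and so obtain a necessary and sufficient condition. The critical case can be stable even with unbounded income, because the rich may consume a share of wealth of order $1/\log(\text{wealth})$. For arbitrary utility and an impatient household, we show that boundedness in probability is equivalent to ergodicity in total variation. These results sharpen the stability theorems of Ma, Stachurski and Toda.
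\end{abstract}

\maketitle

\section{Introduction}

In the models that descend from \cite{huggett} and \cite{aiyagari}, the distribution of wealth is the long-run distribution of a Markov process generated by one household's savings. Random returns make this process multiplicative at high wealth. That is how such models produce fat tails \citep{bbz}, and it is also why the process may have no long-run distribution. The danger is a practical one: \cite{toda26} shows that a well-known estimated dynastic model has no stationary distribution at its reported parameters.

For the income fluctuation problem with capital income risk, the general stability theory is due to \cite{mst18}, henceforth MST. Its hypotheses fall into three groups. The household is \emph{impatient}, in a sense that generalizes $\beta R<1$. The \emph{mean} growth rate of returns, multiplied by a constant upper bound on the saving rate, is below one. Finally, either the shocks have suitable \emph{densities}, or they are {\sc iid} and consumption is concave. The published version \citep{mst20} allows random discounting in a finite-state environment. It keeps the first two groups and uses a mobility condition in place of the third. Recent work still relies on that framework \citep{hu}. The conditions are only sufficient, which leaves three questions.
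\begin{itemize}
\item Which of the three groups of hypotheses are needed?
\item Where is the boundary between stable and unstable economies?
\item What happens on the boundary?
\end{itemize}

Our first result concerns arbitrary utility. For an impatient household, the third group of hypotheses can be deleted: the state process is ergodic in total variation if and only if it is bounded in probability. The mean growth condition can also be replaced by a condition on expected \emph{log} growth, with a state-dependent saving rate (theorem~\ref{t:general}). In a finite-state environment, global stability and boundedness in probability remain equivalent for a strictly patient household (theorem~\ref{t:patient}).

Second, we locate the boundary. Let $\bar s(z)$ be the limiting saving rate of the rich in exogenous state $z$, and let
\[
\Lambda:=\EE\log\,[R_1\bar s(z_0)].
\]
Under CRRA utility the economy is globally stable if $\Lambda<0$ and is not if $\Lambda>0$, whether or not the household is impatient (theorem~\ref{t:threshold}). The exogenous state space is general. When it is finite, the same threshold applies to regularly varying marginal utility, apart from the knife edge that generalizes $\beta R=1$.

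Third, we resolve the case $\Lambda=0$ for CRRA utility and finitely many exogenous states. This gives our main result, a necessary and sufficient condition for global stability (theorem~\ref{t:main}). The natural guess, that the condition is just $\Lambda<0$, is false. There are exactly three ways to be stable when $\Lambda=0$, and the least obvious one arises when consumption at wealth $a$ is of order $a/\log a$. For example, let returns be {\sc iid} with $\log R_t\sim N(\mu,\sigma^2)$, let income be {\sc iid} lognormal, let relative risk aversion be $\gamma$, and put $\nu:=\log\beta+\mu+(\gamma-1)^2\sigma^2/2$. Provided lifetime values are finite, the economy is globally stable if and only if
\begin{equation}\label{eq:lognormal}
\min\{\mu,\nu\}<0,\qquad\text{or}\qquad \mu=\nu=0\ \text{ and }\ \gamma>3/2 .
\end{equation}

The results have limits. We classify the critical case only for CRRA utility and a finite exogenous state space, with shocks that have moments of all orders. One of the three critical cases involves a bounded absorbing set, and when returns and income are both bounded its existence generally has to be checked from the optimal policy. We do not study rates of convergence or tail exponents.

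Several ingredients come from earlier work. The formula for $\bar s$ is due to \cite{mt21}, for impatient households and finite state spaces. \cite{mt22} extend it to regularly varying marginal utility, subject to a lower bound on consumption that we show to be automatic in our setting. Concavity of consumption goes back to \cite{ck}. That the borrowing constraint binds with positive probability is a lemma of MST, and the constraint serves as a renewal point in \cite{acikgoz}. Our backward construction is that of \cite{loynes}. Related monotone methods are developed by \cite{foss}, and \cite{ks26} characterize stability of monotone Markov processes by tightness and asymptotic contractivity. Logarithmic growth conditions are classical for linear recursions \citep{brandt}. They were used by \cite{szeidl} for the {\sc iid} buffer-stock model with a constant interest rate, and by \cite{astuti} for reduced-form wealth dynamics. In the critical case we adapt the Lyapunov functions of \cite{lamperti}, whose Markov-modulated versions are studied by \cite{gw} and \cite{lw}. Those papers take the drift as given. Here it has to be extracted from the Euler equation (proposition~\ref{p:rate}).

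Section~\ref{s:setup} describes the model and section~\ref{s:opt} the optimal policy. Section~\ref{s:stab} contains the stability theorems and section~\ref{s:app} applies them. Proofs are in the two appendices.

\section{Set up}\label{s:setup}

\subsection{Preliminaries}

Let $\ZZ$ be a Borel subset of a Euclidean space and let $\SS:=\RR_+\times\ZZ$. Consider a Markov process $\{(a_t,z_t)\}$ on $\SS$ with stochastic kernel $Q$. We call $Q$
\begin{itemize}
\item \emph{bounded in probability} if $\{a_t\}$ is tight from every initial state;
\item \emph{globally stable} if it has a stationary distribution $\psi^*$ and $\psi Q^t\to\psi^*$ weakly for every initial distribution $\psi$;
\item \emph{ergodic} if, in addition, this convergence is in total variation.
\end{itemize}
Each property implies the one before it. ``Increasing'' and ``decreasing'' are meant in the weak sense, $\pi(f)$ is the integral of $f$ under $\pi$, and $0\cdot\infty=0$.

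\subsection{The income fluctuation problem}

Given $(a_0,z_0)=(a,z)$, the household solves
\[
\max\ \EE\sum_{t\ge0}B_t\,u(c_t)
\quad\text{s.t.}\quad
a_{t+1}=R_{t+1}(a_t-c_t)+Y_{t+1},\qquad 0\le c_t\le a_t,
\]
where $B_0:=1$ and $B_t:=\beta_1\cdots\beta_t$. The exogenous state $\{z_t\}$ is Markov on $\ZZ$ with kernel $P$. The triple $(\beta_t,R_t,Y_t)$ is a fixed measurable function of $(z_{t-1},z_t,\epsilon_t)$, where $\{\epsilon_t\}$ is {\sc iid} and independent of $\{z_t\}$. We take $\beta_t>0$, $R_t\ge0$ and $Y_t>0$. Let $\{\tilde a_t\}$ be the wealth path of a household that never consumes.

\subsection{Further notation and standing assumptions}

A hat marks a next-period value, and $\EE_z$ is expectation given $z_0=z$. From now on, $\EE$ and $\PP$ without subscripts mean that $z_0$ has the stationary distribution $\pi$ below. The next three assumptions are in force throughout.

\begin{assumption}\label{a:u}
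On $(0,\infty)$, $u'$ exists and is continuous, positive and strictly decreasing, with $u'(0+)=\infty$ and $u'(\infty)=0$. We set $u(0):=u(0+)$ and $u'(0):=\infty$.
\end{assumption}

\begin{assumption}\label{a:env}
$P$ has a stationary distribution $\pi$, and $P^t(z,\cdot)\to\pi$ in total variation for every $z$. Moreover, $\EE[\log^-\beta_1+\log^+R_1+\log^+Y_1]<\infty$.
\end{assumption}

\begin{assumption}\label{a:val}
$\sum_{t\ge1}\EE_zB_t\,\bigl(1+|u(Y_t)|+|u(\tilde a_t)|\bigr)<\infty$ for all $(a,z)\in\SS$.
\end{assumption}

The condition on $P$ is necessary for ergodicity of $Q$. Assumption~\ref{a:val} keeps lifetime values finite, and it does not imply impatience. We say that $u$ is \emph{CRRA} if $u(c)=c^{1-\gamma}/(1-\gamma)$ for some $\gamma>0$, with $u=\log$ when $\gamma=1$.

\section{Optimality Results}\label{s:opt}

The contraction argument of MST needs impatience. The first proposition replaces it with routine dynamic programming.

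\begin{proposition}\label{p:opt}
There is a unique optimal policy $c$. Both $c$ and $s(a,z):=a-c(a,z)$ are increasing, and hence continuous, in $a$. For $a>0$ we have $c(a,z)>0$ and
\begin{equation}\label{eq:euler}
u'(c(a,z))=\max\bigl\{u'(a),\ \EE_z\hb\hR\,u'(c(\ha,\hz))\bigr\},
\qquad \ha:=\hR s(a,z)+\hY .
\end{equation}
The optimal policy $c_n$ with $n$ periods remaining after the current one decreases to $c$ as $n\to\infty$. Here $c_0(a,z)=a$, and \eqref{eq:euler} holds with $c_{n+1}$ as the current policy and $c_n$ as the next one.
\end{proposition}

To describe the behavior of the rich, fix $\gamma>0$ and define
\begin{equation}\label{eq:v}
Kf(z):=\EE_z\bigl[\hb\hR^{1-\gamma}f(\hz)\1\{\hR>0\}\bigr],
\qquad v_0:=1,\qquad v_{n+1}:=1+(Kv_n^\gamma)^{1/\gamma}.
\end{equation}
The functions $v_n$ increase to a limit $v\colon\ZZ\to[1,\infty]$, which solves $v=1+(Kv^\gamma)^{1/\gamma}$. Put
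\[
\bar c:=1/v,\qquad \bar s:=1-\bar c .
\]
These objects do not depend on income. The next result extends the formula of \cite{mt21} to patient households and general state spaces.

\begin{proposition}\label{p:crra}
If $u$ is CRRA, then $c$ is concave in $a$ and $c(a,z)/a\downarrow\bar c(z)$ as $a\to\infty$. Hence $s(\cdot,z)$ is convex, with slopes in $[0,\bar s(z)]$.
\end{proposition}

Finer results use the following assumption, which admits lognormal innovations.

\begin{assumption}\label{a:fin}
$\ZZ$ is finite and $P$ is irreducible. The variables $\beta_1$, $R_1$ and $Y_1$ are positive and have finite moments of every real order.
\end{assumption}

Under assumption~\ref{a:fin}, let $\rho(\theta)$ be the spectral radius of the irreducible matrix $K_\theta(z,z'):=\EE_z[\hb\hR^\theta\1\{\hz=z'\}]$. Thus $K=K_{1-\gamma}$, and the impatience condition of MST is $\rho(1)<1$. Note that $\bar s>0$, since $v\ge v_1>1$.

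\begin{lemma}\label{l:fin}
Let assumption~\ref{a:fin} hold. Then $v$ is finite everywhere if $\rho(1-\gamma)<1$, and infinite everywhere otherwise. For CRRA utility, assumption~\ref{a:val} is equivalent to $\rho(0)<1$ together with, when $\gamma<1$, $\rho(1-\gamma)<1$. In particular, for CRRA utility, $\rho(1-\gamma)\ge1$ is possible only if $\gamma>1$.
\end{lemma}

Define a positive vector $\xi$ as follows. If $\rho(1-\gamma)<1$, let $\xi:=v$. Otherwise let $\xi^\gamma$ be a right Perron vector of $K$. The formula
\begin{equation}\label{eq:tilt}
\tE_zX:=\frac{\EE_z[\hb\hR^{1-\gamma}\xi(\hz)^\gamma X]}{K\xi^\gamma(z)}
\end{equation}
defines a new one-step law for the state and the shocks. It is equivalent to the original law and again satisfies assumption~\ref{a:fin}. Let $\tilde\pi$ be the stationary distribution of $\{z_t\}$ under this law, and put
\begin{equation}\label{eq:kappa}
m:=\sum_z\tilde\pi(z)\,\tE_z\log\hR,
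\qquad
\kappa(z):=
\begin{cases}
\dfrac{|m|}{\xi(z)\,\tilde\pi(1/\xi)}&\text{if }\rho(1-\gamma)=1,\\[2ex]
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}\label{p:rate}
Let $u$ be CRRA and let assumption~\ref{a:fin} hold. Put $e(a,z):=\log[\bar s(z)a/s(a,z)]\ge0$. Then, as $a\to\infty$,
\[
e(a,z)\log a\to\kappa(z)
\qquad\text{and}\qquad
e(a,z)\log a\le\kappa(z)+O\bigl((\log a)^{-1/4}\bigr).
\]
If $\rho(1-\gamma)=1$, then $m<0$ and $c(a,z)\sim\kappa(z)\,a/\log a$.
\end{proposition}

Recall that $u'$ is \emph{regularly varying with index $-\gamma$} if $u'(\lambda c)/u'(c)\to\lambda^{-\gamma}$ as $c\to\infty$ for each $\lambda>0$.

\begin{proposition}\label{p:rv}
Let assumption~\ref{a:fin} hold and let $\EE[u'(Y_1)^2]<\infty$. If $u'$ is regularly varying with index $-\gamma<0$, then $c(a,z)/a\to\bar c(z)$ as $a\to\infty$.
\end{proposition}

When $\rho(1-\gamma)<1$, \cite{mt22} obtain this limit for impatient households under the hypothesis that $\liminf_{a\to\infty}c(a,z)/a>0$. Proposition~\ref{p:rv} needs neither condition.

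\section{Stochastic Stability}\label{s:stab}

Let $Q$ be the kernel of the optimal state process, which obeys
\[
a_{t+1}=R_{t+1}\,s(a_t,z_t)+Y_{t+1},\qquad z_{t+1}\sim P(z_t,\cdot).
\]

\subsection{General utility}

We express impatience and the growth restriction as follows.

\begin{assumption}\label{a:imp}
$J(z):=\sum_{t\ge1}\EE_z[B_tR_1\cdots R_t\,u'(Y_t)]<\infty$ for all $z\in\ZZ$.
\end{assumption}

\begin{assumption}\label{a:growth}
There is a measurable $\alpha\colon\ZZ\to[0,1]$ such that
\begin{enumerate}
\item $\EE_z\hb\hR\,u'\bigl(\alpha(\hz)\hR(1-\alpha(z))a\bigr)\le u'(\alpha(z)a)$ for all $a>0$ and $z\in\ZZ$, and
\item $\EE\log[R_1(1-\alpha(z_0))]<0$.
\end{enumerate}
\end{assumption}

\begin{example}
If $\EE\log R_1<0$, then assumption~\ref{a:growth} holds for every $u$, with $\alpha\equiv0$.
\end{example}

\begin{theorem}\label{t:general}
Under assumption~\ref{a:imp}, the following are equivalent: $Q$ is ergodic; $Q$ is globally stable; $Q$ is bounded in probability. All three hold if assumption~\ref{a:growth} is added. Whenever they hold, $T^{-1}\sum_{t=1}^Tf(a_t,z_t)\to\psi^*(f)$ almost surely, for every initial state and every $\psi^*$-integrable $f$.
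\end{theorem}

\begin{example}
Theorem~\ref{t:general} contains the ergodic theorem of MST (their theorem~4.4), apart from the trivial case $\beta=0$. Their assumptions~3.1--3.3 give our assumptions~\ref{a:val} and~\ref{a:imp}. Their hypotheses also force $P$ to converge in total variation and $\EE[R_1+Y_1]$ to be finite. Their assumption~4.1 is part~(1) of assumption~\ref{a:growth} with constant $\alpha$, together with $(1-\alpha)^n\sup_z\EE_zR_1\cdots R_n<1$ for some $n$. The latter implies part~(2) by Jensen's inequality. No density for income is used.
\end{example}

\begin{theorem}\label{t:patient}
Let assumption~\ref{a:fin} hold, with $\EE[u'(Y_1)^2]<\infty$ and $\rho(1)\ne1$. Then $Q$ is globally stable if and only if it is bounded in probability.
\end{theorem}

The restriction $\rho(1)\ne1$ cannot be dropped. If $\beta$, $R$ and $Y$ are constant and $\beta R=1$, then every wealth level $a\ge Y$ is a rest point.

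\subsection{The stability threshold}

The growth factor of a very large fortune and its expected logarithm are
\[
G_t:=R_t\,\bar s(z_{t-1}),\qquad \Lambda:=\EE\log G_1\in[-\infty,\infty).
\]

\begin{theorem}\label{t:threshold}
Suppose that either \textup{(i)} $u$ is CRRA, or \textup{(ii)} the hypotheses of theorem~\ref{t:patient} hold and $u'$ is regularly varying with index $-\gamma<0$.
\begin{enumerate}
\item If $\Lambda<0$, then $Q$ is globally stable. It is ergodic if assumption~\ref{a:imp} also holds.
\item If $\Lambda>0$, then $Q$ is not bounded in probability. More precisely, the probability that $\liminf_tt^{-1}\log a_t>0$ tends to one as $a_0\to\infty$, when $z_0\sim\pi$.
\end{enumerate}
\end{theorem}

Case~(i) uses only the standing assumptions. In particular, $\ZZ$ need not be finite and $\bar c$ may vanish.

\subsection{The critical case}

In this subsection $u$ is CRRA and assumption~\ref{a:fin} holds. The classification involves three more objects.

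The first is a \emph{trap}, by which we mean a vector $b\in\RR_+^{\ZZ}$ such that
\begin{equation}\label{eq:trap}
\hR\,s(b(z),z)+\hY\le b(\hz)\qquad\text{$\PP_z$-almost surely, for every $z$.}
\end{equation}
A household with $a_0\le b(z_0)$ then has $a_t\le b(z_t)$ forever.

\begin{proposition}\label{p:trap}
There is no trap if $Y_1$ is unbounded or if $\rho(1)>1$. Suppose that $Y_1$ is bounded and $\hR$ is unbounded under every $\PP_z$, and let $\bar y(z)$ be the essential supremum of $Y_1$ given $z_1=z$. Then a trap exists if and only if $u'(\bar y(z))\ge\EE_z\hb\hR\,u'(\hY)$ for all $z$.
\end{proposition}

The second is the long-run variance
\[
\sigma^2:=\lim_{t\to\infty}t^{-1}\operatorname{Var}\log(G_1\cdots G_t).
\]

The third is needed only when $\Lambda=\sigma^2=0$. In that case $G_t=h(z_t)/h(z_{t-1})$ for a positive vector $h$, unique up to scale. We show in the proof that the linear system $H(z)=\tE_z[(\hY+H(\hz))/\hR]$ then has a unique solution. This is the value that a very rich household places on its future earnings. Put
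\[
\tau:=\EE\left[\frac{Y_1}{h(z_1)}-\frac{\bar c(z_0)H(z_0)}{\bar s(z_0)h(z_0)}\right].
\]

\begin{theorem}\label{t:main}
Let $u$ be CRRA and let assumption~\ref{a:fin} hold. Then $Q$ is globally stable if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Lambda<0$;
\item[(b)] $\Lambda=0$, $\sigma^2>0$ and a trap exists;
\item[(c)] $\Lambda=0$, $\sigma^2>0$, $\rho(1-\gamma)=1$ and $2\pi(\kappa)>\sigma^2$;
\item[(d)] $\Lambda=0$, $\sigma^2=0$ and $\tau<0$.
\end{enumerate}
If $\Lambda=0$, $\sigma^2>0$ and neither \textup{(b)} nor \textup{(c)} holds, then $Q$ has no stationary distribution.
\end{theorem}

In case~(b), log wealth fluctuates without trend until it is drawn to the trap. In case~(c), consumption gives log wealth $\ell$ an average drift of about $-\pi(\kappa)/\ell$, which is strong enough to offset the variance. In case~(d), large fortunes carry no multiplicative risk, and the level of wealth has additive drift $\tau$. The next section shows that each case occurs.

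\section{Applications}\label{s:app}

Throughout this section utility is CRRA and assumption~\ref{a:fin} holds.

\subsection{Independent returns}

If the shocks are {\sc iid}, then $\ZZ$ is a singleton and \eqref{eq:v} gives $\bar s=\min\{1,(\EE\beta_1R_1^{1-\gamma})^{1/\gamma}\}$. Hence
\[
\Lambda=\EE\log R_1+\gamma^{-1}\min\bigl\{0,\ \log\EE\beta_1R_1^{1-\gamma}\bigr\}.
\]

Let $\beta$ be constant and $\log R_t\sim N(\mu,\sigma^2)$ with $\sigma>0$. With $\nu$ as in the introduction, $\log\rho(1-\gamma)=\nu-\gamma\mu$ and $\Lambda=\min\{\mu,\nu/\gamma\}$. The equalities $\Lambda=0$ and $\rho(1-\gamma)=1$ hold together exactly when $\mu=\nu=0$. In that case $\kappa=|m|=(\gamma-1)\sigma^2$, so $2\kappa>\sigma^2$ means $\gamma>3/2$. If income is unbounded there is no trap, and theorem~\ref{t:main} becomes \eqref{eq:lognormal}. If instead income is constant, a trap exists exactly when $\beta\EE R_1\le1$, which gives case~(b) when $\Lambda=0$.

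The conditions of MST require $\nu+\gamma\sigma^2/2<0$ and $\nu<\gamma\mu$. Take $\beta=0.95$ and $\sigma=0.2$. For $\gamma=2$ they give stability when $-0.031<\mu<-0.009$, to three decimals, whereas the exact range with unbounded income is $\mu<0.031$. Impatience is neither necessary nor sufficient. With $\gamma=1$ and $\mu=0.04$, the economy is stable although $\beta\EE R_1>1$. With $\gamma=4$ and $\mu=0.02$, it is unstable although $\beta\EE R_1<1$.

\subsection{Persistent returns and stochastic volatility}

Following section~5.1 of MST, let $\log R_t=\mu_t+\sigma_t\zeta_t$ and $\log Y_t=\chi_t+\eta_t$. Here $(\chi_t,\mu_t,\sigma_t)$ is a finite Markov chain with $\sigma_t>0$, which we take to be irreducible and aperiodic, and $\zeta_t$ and $\eta_t$ are nondegenerate normal innovations. There is no trap, and the long-run variance is positive. So the economy is globally stable exactly when (a) or (c) holds. Both conditions can be evaluated from \eqref{eq:v}--\eqref{eq:kappa} without solving the household problem.

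\subsection{A riskless asset}

Let $R>1$ be constant and let $(\beta_t,Y_t)$ be {\sc iid} with $R\,\EE\beta_1=1$. Then $G_t=1$, $H=\EE[\beta_1RY_1]/(R-1)$ and $\tau=-R\operatorname{Cov}(\beta_1,Y_1)$. By case~(d), the economy is globally stable if and only if $\operatorname{Cov}(\beta_1,Y_1)>0$. With a constant discount factor it is never stable, in agreement with \cite{cw}.

\section{Appendix A: Proof of Section \ref{s:opt} Results}

The letter $C$ denotes a finite constant whose value may change from line to line.

\begin{proof}[Proof of proposition \ref{p:opt}]
Let $V_0:=u$ and
\[
V_{n+1}(a,z):=\max_{0\le x\le a}\{u(a-x)+W_n(x,z)\},\qquad
W_n(x,z):=\EE_z\hb\,V_n(\hR x+\hY,\hz).
\]
Then $V_n$ is the value of the problem that ends at date $n$. It lies between $u(a)+\sum_{t=1}^n\EE_zB_tu(Y_t)$ and $u(a)+\sum_{t=1}^n\EE_zB_tu(\tilde a_t)$. By induction and assumption~\ref{a:val}, $V_n(\cdot,z)$ is concave and increasing, and $W_n(\cdot,z)$ is finite, concave and continuous on $\RR_+$. A plan for horizon $n$ can be continued by consuming income, and a longer plan can be truncated. Hence, for $k>n$,
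\[
|V_k-V_n|\le\sum_{t>n}\EE_zB_t\bigl(|u(Y_t)|+|u(\tilde a_t)|\bigr).
\]
So $V_n\to V$ and $W_n\to W$, uniformly on bounded sets of wealth for each $z$, and $(V,W)$ satisfies the same two equations.

The maximizer $s(a,z)$ is unique by strict concavity, and it is less than $a$ when $a>0$ because $u'(0)=\infty$. Put $c=a-s$. No feasible plan has value above $\lim V_n=V$. Iterating the Bellman equation along $c$ for $n$ periods leaves the remainder $\EE_zB_nV(a_n,z_n)\le\sum_{t\ge n}\EE_zB_t|u(\tilde a_t)|$, and this bound tends to zero. So $c$ is optimal. Any optimal policy attains the maximum in the Bellman equation, which gives uniqueness.

By the envelope theorem of \cite{bs}, $V'=u'\circ c$, so $c$ is increasing in $a$. Difference quotients of concave functions are monotone, so $W'(x,z)=\EE_z\hb\hR\,V'(\hR x+\hY,\hz)$, with a right derivative at $x=0$. The first order condition is \eqref{eq:euler}. If $a<a'$ and $s(a)>s(a')$, then $c(a)<c(a')$ and $u'(c(a))=W'(s(a))\le W'(s(a'))\le u'(c(a'))$, which is impossible. So $s$ is increasing.

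The same arguments apply at finite horizons. We have $c_1\le c_0$. If $c_n\le c_{n-1}$, then $W_n'\ge W_{n-1}'$ and so $c_{n+1}\le c_n$. Finally, convergence of differentiable concave functions to a differentiable limit implies convergence of derivatives, so $c_n\to c$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:crra}]
We show by induction that $c_n$ is concave in $a$ and that $c_n(a,z)/a\downarrow1/v_n(z)$. This holds for $n=0$. Assume it for $n$. If $\PP_z\{\hR=0\}=1$, then $c_{n+1}(a,z)=a$ and $v_{n+1}(z)=1$. Otherwise
\[
g(x):=\bigl[\EE_z\hb\hR\,c_n(\hR x+\hY,\hz)^{-\gamma}\bigr]^{-1/\gamma}
\]
is finite and increasing. As in MST, it is concave by Minkowski's inequality for negative exponents \citep[theorem~198]{hlp}. By the Euler equation, $c_{n+1}(a,z)=\max_{0\le x\le a}\min\{a-x,g(x)\}$, which is concave in $a$.

As $x\to\infty$, $c_n(\hR x+\hY,\hz)/x$ decreases to $\hR/v_n(\hz)$. By monotone convergence, $x/g(x)\to(Kv_n^\gamma(z))^{1/\gamma}$. Savings $x=a-c_{n+1}(a,z)$ satisfy $a\le x+g(x)$, with equality when $x>0$. So $x\to\infty$ with $a$, and $a/c_{n+1}(a,z)=1+x/g(x)\to v_{n+1}(z)$. This completes the induction.

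Since $c=\inf_nc_n$, it is concave, and $\inf_ac/a=\inf_n\inf_ac_n/a=\bar c$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:fin}]
Suppose $\rho(1-\gamma)<1$ and let $x$ be a Perron vector of $K$. For large $C$, the vector $y=Cx^{1/\gamma}$ satisfies $y\ge1+(Ky^\gamma)^{1/\gamma}$, so $v\le y$. Conversely, if $v$ is finite somewhere, then it is finite everywhere by irreducibility, and $Kv^\gamma=(v-1)^\gamma<v^\gamma$ gives $\rho(1-\gamma)<1$.

Assumption~\ref{a:val} gives $\sum_tK_0^t1<\infty$. When $\gamma<1$ it also gives $\sum_tK_{1-\gamma}^t1<\infty$, since $\tilde a_t\ge aR_1\cdots R_t$. So the stated conditions are necessary. Conversely, $\rho(0)<1$ gives $\sum_t\EE_zB_t(1+|u(Y_t)|)<\infty$. This suffices when $\gamma>1$, as then $|u(\tilde a_t)|\le|u(Y_t)|$. If $p\in(0,1)$ and $\rho(p)<1$, subadditivity of $x^p$ gives
\[
\sum_t\EE_zB_t\tilde a_t^p\le C\Bigl(a^p+\sum_j\|K_0^j\|\Bigr)\sum_k\|K_p^k\|<\infty .
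\]
When $\gamma<1$, take $p=1-\gamma$. When $\gamma=1$, take $p$ small and use $|\log\tilde a_t|\le|\log Y_t|+\tilde a_t^p/p$.
\end{proof}

We use two standard facts about finite irreducible chains, under both the original law and the law \eqref{eq:tilt}. First, for each vector $f$, the \emph{Poisson equation} $f+Pi-i=\pi(f)$ has a solution $i$. Second, let $X_t$ be a square integrable function of $(z_{t-1},z_t,\epsilon_t)$. Then there is a vector $j$ for which
\begin{equation}\label{eq:mart}
X_t-\EE X_1+j(z_t)-j(z_{t-1})
\end{equation}
are martingale differences. Their stationary variance is the long-run variance of $\{X_t\}$, and the central limit theorem holds with this variance.

\begin{proof}[Proof of proposition \ref{p:rate}]
Write $\ell=\log a$ and $\|X\|:=(\tE_zX^\gamma)^{1/\gamma}$, and put
\[
w(a,z):=\frac{a}{\xi(z)c(a,z)},\qquad
\hat\omega:=\frac{\hR s(a,z)}{\ha}=1-\frac{\hY}{\ha},\qquad
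\lambda(z):=\frac{(K\xi^\gamma(z))^{1/\gamma}}{\xi(z)} .
\]
By concavity of $c$, $w$ is increasing in $a$. When $s>0$, multiplying the Euler equation by $s^\gamma$ gives
\begin{equation}\label{eq:w}
w(a,z)=1/\xi(z)+\lambda(z)\,\|\hat\omega\,w(\ha,\hz)\| .
\end{equation}
This is also true when $s=0$. The same identity links $w_{n+1}$ to $w_n$, where $w_n:=a/(\xi c_n)\uparrow w$.

\smallskip\noindent\textbf{Step 1: a coarse bound.}
Let $\underline w(\ell):=\min_zw(\me^\ell,z)$. There is $s_0>0$ with $s(a,z)\ge s_0a$ for large $a$. The event $\{\hR s_0\ge\me^{-\sqrt\ell},\ \hY\le\me^{\sqrt\ell}\}$ has $\tP_z$-probability at least $1-C\me^{-\sqrt\ell}$. On it, $\log\ha\ge\ell-\sqrt\ell$ and $1-\hat\omega\le\me^{2\sqrt\ell-\ell}$. So for large $\ell$,
\begin{equation}\label{eq:coarse}
w(\me^\ell,z)\ge1/\xi(z)+\lambda(z)\bigl(1-C\me^{-\sqrt\ell}\bigr)\,\underline w(\ell-\sqrt\ell).
\end{equation}
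Each bound below follows from \eqref{eq:coarse} by induction over unit intervals of $\ell$, with the constant chosen so that the bound holds on a long initial interval $[1,\ell_0]$.
\begin{itemize}
\item If $\rho(1-\gamma)<1$, then $\lambda=\bar s$, $1/\xi=1-\bar s$ and $w\le1$. With $q:=\max\bar s<1$ we get $1-\underline w(\ell)\le q\,[1-\underline w(\ell-\sqrt\ell)]+C\me^{-\sqrt\ell}$. Hence $1-\underline w(\ell)\le C\ell^{-2}$.
\item If $\rho(1-\gamma)>1$, then $\lambda$ is a constant above one. So $\underline w(\ell)\ge q\,\underline w(\ell-\sqrt\ell)$ for some $q>1$, and $\underline w(\ell)\ge\ell^2/C$.
\item If $\rho(1-\gamma)=1$, then $\lambda=1$. Since $(\ell-\sqrt\ell)^{1/2}\ge\sqrt\ell-1$, we get $\underline w(\ell)\ge\sqrt\ell/C$.
\end{itemize}
In the first two cases $c/a=\bar c+O(\ell^{-2})$, so $e=O(\ell^{-2})$ and we are done. From now on $\rho(1-\gamma)=1$, so that $\gamma>1$ and $\bar s=1$.

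\smallskip\noindent\textbf{Step 2: $m<0$.}
By \eqref{eq:tilt},
\[
\tE_z(R_1\cdots R_t)^{\gamma-1}=\xi(z)^{-\gamma}\,\EE_zB_t\xi(z_t)^\gamma\le C\|K_0^t\| .
\]
Jensen's inequality gives $(\gamma-1)m\le\log\rho(0)<0$. Put $p:=\tilde\pi(1/\xi)/|m|$, so that $\kappa=1/(p\xi)$.

\smallskip\noindent\textbf{Step 3: $w\ge p\ell-O(\ell^{3/4})$.}
Since $\gamma>1$, we have $\|X\|\ge\tE_zX$. Iterating \eqref{eq:w} along the wealth path, with shocks drawn from the law \eqref{eq:tilt}, gives
\begin{equation}\label{eq:iter}
w(a,z)\ge\tE_z\sum_{t<n}\frac{\omega_1\cdots\omega_t}{\xi(z_t)},\qquad \omega_t:=1-Y_t/a_t .
\end{equation}
Take $n:=\lfloor(\ell-2\ell^{3/4})/|m|\rfloor$. Let $E$ be the event that $\log(R_1\cdots R_t)\ge mt-\ell^{2/3}$ and $Y_t\le\me^{\sqrt\ell}$ for all $t\le n$. By \eqref{eq:mart} and Doob's inequality, $\tP_z(E^c)=O(\ell^{-1/3})$.

We claim that, for large $\ell$, $\log a_t\ge\ell^{3/4}$ on $E$ for all $t\le n$. If this holds before date $t$, then Step~1 gives $c(a_k,z_k)/a_k\le C\ell^{-3/8}$ for $k<t$. Therefore
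\[
\log a_t\ge\ell+mt-\ell^{2/3}-Cn\ell^{-3/8}\ge2\ell^{3/4}-\ell^{2/3}-C\ell^{5/8}\ge\ell^{3/4},
\]
which proves the claim. It follows that $\omega_1\cdots\omega_t\ge1-n\exp(\sqrt\ell-\ell^{3/4})\ge1-1/\ell$ on $E$. By the Poisson equation, $\tE_z\sum_{t<n}1/\xi(z_t)=n\tilde\pi(1/\xi)+O(1)$. So \eqref{eq:iter} gives $w\ge n\tilde\pi(1/\xi)-O(\ell^{2/3})=p\ell-O(\ell^{3/4})$.

\smallskip\noindent\textbf{Step 4: $\limsup w/\ell\le p$.}
Fix $q>p$. The Poisson equation provides a vector $k\ge0$ with
\[
1/\xi(z)+\tE_z[q\log\hR+k(\hz)]-k(z)=(p-q)|m|<0 .
\]
For $D\ge0$, put $\bar w(a,z):=q\log(1+a)+k(z)+D$ and $\Delta:=\bar w(\hR a+\hY,\hz)-\bar w(a,z)$. The variable $\Delta$ does not depend on $D$. Since
\[
\min\{1,\hR\}\le\frac{1+\hR a+\hY}{1+a}\le1+\hR+\hY,
\]
$|\Delta|$ is bounded, uniformly in $a$, by a variable with all moments. In particular, $1/\xi(z)+\tE_z\Delta\to(p-q)|m|$ as $a\to\infty$. We have $(1+x)^\gamma\le1+\gamma x+C(x^2+|x|^{\gamma+2})$ for $x\ge-1$, and $y^{1/\gamma}\le1+(y-1)/\gamma$ for $y\ge0$. Hence $\|\bar w+\Delta\|\le\bar w+\tE_z\Delta+C/\bar w$ whenever $\bar w=\bar w(a,z)\ge1$. So there is an $A$, independent of $D$, such that
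\begin{equation}\label{eq:super}
1/\xi(z)+\|\bar w(\hR a+\hY,\hz)\|\le\bar w(a,z)\qquad(a\ge A).
\end{equation}
Take $D:=\max_zw(A,z)$. Then $w_0=1/\xi\le\bar w$. Suppose that $w_n\le\bar w$. For $a\le A$ we have $w_{n+1}\le w\le\bar w$. For $a>A$, the bound $w_{n+1}\le\bar w$ follows from \eqref{eq:w} and \eqref{eq:super}, because $\hat\omega\le1$ and $\ha\le\hR a+\hY$. Hence $w\le\bar w$, and $q>p$ was arbitrary.

\smallskip
Since $e=-\log(1-1/(\xi w))$, Steps 3 and 4 give the claims.
\end{proof}

Under assumption~\ref{a:fin} we have, for every $u$,
\begin{equation}\label{eq:sinf}
s(a,z)\to\infty\quad\text{as }a\to\infty .
\end{equation}
Indeed, $u'(c)\ge\EE_z\hb\hR\,u'(\hR s+\hY)$, so bounded savings would force bounded consumption.

\begin{proof}[Proof of proposition \ref{p:rv}]
Let $y(z)$ and $y^*(z)$ be the lower and upper limits of $a/c(a,z)$ as $a\to\infty$. Since $u'$ is monotone, $u'(x)/u'(a)\to\lambda^{-\gamma}$ whenever $a\to\infty$ and $x/a\to\lambda\in[0,\infty)$.

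Suppose that $y(z)<\infty$. Divide $u'(c)\ge\EE_z\hb\hR\,u'(c(\ha,\hz))$ by $u'(a)$, and let $a\to\infty$ along a sequence on which $a/c\to y(z)$. Then $\ha\to\infty$ by \eqref{eq:sinf}, and $\ha/a\to\hR(1-1/y(z))$. Fatou's lemma gives $y(z)^\gamma\ge(1-1/y(z))^{-\gamma}Ky^\gamma(z)$. Thus $y\ge1+(Ky^\gamma)^{1/\gamma}$ everywhere, and so $y\ge v$. This finishes the proof if $\rho(1-\gamma)\ge1$. Assume from now on that $\rho(1-\gamma)<1$.

We need two bounds. First, let $N_n:=\max_z\EE_z\hb\hR\,u'(c_n(\hY,\hz))$. Then $N_0<\infty$ and $u'(c_{n+1}(a,z))\le u'(a)+N_n$. Choose $\delta>0$ with $\max_z\EE_z[\hb\hR\1\{\hY\le\delta\}]\le1/2$. On $\{\hY>\delta\}$ we have $c_{n+1}(\hY,\hz)\ge\min_zc(\delta,z)>0$. Hence $N_{n+1}\le C+N_n/2$, and so
\begin{equation}\label{eq:small}
u'(c(a,z))\le u'(a)+C\qquad\text{for all }a>0 .
\end{equation}
Second, for fixed $\theta>0$ and all large $a$,
\begin{equation}\label{eq:potter}
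u'(\theta\hR a+\hY)/u'(a)\le C\,(1+u'(\hY))(1+\hR^{-\gamma-1}).
\end{equation}
When $\theta\hR a$ exceeds a suitable constant, this follows from monotonicity and Potter's bound \citep[theorem~1.5.6]{bgt}. Otherwise the numerator is at most $u'(\hY)$, and $1/u'(a)\le Ca^{\gamma+1}\le C\hR^{-\gamma-1}$. The right side of \eqref{eq:potter} remains integrable after multiplication by $\hb\hR$.

Let $x$ be a Perron vector of $K$ and choose $\epsilon\in(0,1)$ with $(1-\epsilon)^{-\gamma}\rho(1-\gamma)<1$. By dominated convergence there is an $A$ such that
\[
\EE_z\hb\hR\,x(\hz)\,u'((1-\epsilon)\hR a+\hY)\le x(z)u'(a)\qquad(a\ge A).
\]
Using regular variation and \eqref{eq:small}, scale $x$ up so that $x(z)u'(a)\ge u'(\epsilon a)$ for $a\ge A$, and $x(z)u'(a)\ge u'(c(a,z))$ for $a\le A$. We claim that $u'(c_n(a,z))\le x(z)u'(a)$ for all $n$. This is clear if $a\le A$ or $c_n\ge\epsilon a$, which covers $n=0$. In the remaining case, savings exceed $(1-\epsilon)a$, and the claim follows from the Euler equation, the claim for $n-1$ and the last display. Hence $u'(c)\le Cu'(a)$, and so $y^*<\infty$.

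Since $y\ge v>1$, we have $s\ge\theta a$ for some $\theta>0$ and all large $a$. We can therefore repeat the first argument, using the Euler equality and the reverse Fatou lemma, which \eqref{eq:potter} justifies. This gives $y^*\le1+(K(y^*)^\gamma)^{1/\gamma}$. If $t:=\max_zy^*(z)/v(z)$ exceeded one, then $y^*\le1+t(v-1)<tv$, a contradiction. So $y^*\le v\le y$.
\end{proof}

\section{Appendix B: Proof of Section \ref{s:stab} Results}

Extend $\{(z_t,\epsilon_t)\}$ to a stationary sequence indexed by all integers. By assumption~\ref{a:env} this sequence is mixing, so its shift-invariant events are trivial. The random maps $f_t(a):=R_ts(a,z_{t-1})+Y_t$ are continuous and increasing. Put
\[
a_t^{a}:=f_t\circ\cdots\circ f_1(a),\qquad
a_t^*:=\lim_{n\to\infty}f_t\circ\cdots\circ f_{t-n}(0)\in(0,\infty].
\]
The limit exists because the sequence increases with $n$.

\begin{lemma}\label{l:loynes}
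Suppose that $\limsup_t\PP\{a^0_t\le A\}>0$ for some $A$. Then $a^*_0$ is almost surely finite, the law $\psi^*$ of $(a_0^*,z_0)$ is stationary for $Q$, and $a_t^*-a_t^0\to0$ in probability. Moreover:
\begin{enumerate}
\item if $a_t^a-a_t^0\to0$ in probability for every $a$, then $Q$ is globally stable;
\item if $\PP\{a_t^a\ne a_t^0\}\to0$ for every $a$, then $Q$ is ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(a_t^0,a_t^*)$ has the same law as $(f_0\circ\cdots\circ f_{1-t}(0),a_0^*)$. Hence $\PP\{a_0^*\le A\}>0$. If $a_0^*$ is finite, then so is $a_1^*=f_1(a_0^*)$. The event $\{a_0^*<\infty\}$ is thus invariant up to a null set, and has probability one. Since $a_0^*$ depends only on the environment up to date $0$, the first three claims follow.

Assume the hypothesis of (1). By monotonicity, the path driven by $\{f_t\}$ from any finite random initial wealth differs from $a_t^*$ by a quantity that tends to zero in probability. Now take any initial distribution and $\epsilon>0$. At some date $k$, the law of the exogenous state is within $\epsilon$ of $\pi$ in total variation. Couple that state with the stationary $z_0$ so that they agree with probability at least $1-\epsilon$, and use the same subsequent shocks when they agree. On this event, the process at date $k+t$ has exogenous state $z_t$, and its wealth minus $a_t^*$ tends to zero in probability. Since $(a_t^*,z_t)\sim\psi^*$ and $\epsilon$ is arbitrary, weak convergence follows. Under the hypothesis of (2), the two wealth levels coincide on this event with probability tending to one, so the convergence is in total variation.
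\end{proof}

The first hypothesis of lemma~\ref{l:loynes} holds if $\{a_t^0\}$ is tight. For finite $\ZZ$, it also holds if some real function $\Phi$ on $\SS$ is bounded below and satisfies
\begin{equation}\label{eq:foster}
Q\Phi-\Phi\le-\delta+C\1\{a\le A\}\qquad\text{for some }\delta>0 .
\end{equation}
Indeed, summing expectations gives $\liminf_nn^{-1}\sum_{t<n}\PP\{a_t^0\le A\}\ge\delta/C$.

\begin{lemma}\label{l:linear}
Let $g\colon\ZZ\to\RR_+$ be bounded and measurable, and put $\Lambda_g:=\EE\log[R_1g(z_0)]$.
\begin{enumerate}
\item If $s(a,z)\le g(z)a+C$ everywhere and $\Lambda_g<0$, then $\{a_t^a\}$ is tight for every $a$.
\item If $s(a,z)\ge g(z)a$ for $a\ge A(z)$, where $\pi(\log^+A)<\infty$, and $\Lambda_g>0$, then $\PP\{\liminf_tt^{-1}\log a_t^a\ge\Lambda_g\}\to1$ as $a\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_t:=R_tg(z_{t-1})$. In case (1),
\[
a_t^a\le a\,\Gamma_1\cdots\Gamma_t+\sum_{k\ge0}(CR_{t-k}+Y_{t-k})\,\Gamma_{t-k+1}\cdots\Gamma_t .
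\]
The products decay exponentially, by the ergodic theorem. The factors $CR_{t-k}+Y_{t-k}$ grow subexponentially in $k$, by the Borel--Cantelli lemma. So the series is finite, and its law does not depend on $t$.

In case (2), the same reasoning shows that $X:=\sup_{t\ge0}A(z_t)/(\Gamma_1\cdots\Gamma_t)$ is almost surely finite. On $\{X\le a\}$, induction gives $a_t^a\ge a\,\Gamma_1\cdots\Gamma_t$ for all $t$.
\end{proof}

\begin{lemma}\label{l:support}
Let assumption~\ref{a:fin} hold, with $u$ arbitrary. If a trap exists, then $\rho(1)\le1$. If there is no trap and $\psi$ is stationary for $Q$, then wealth is unbounded under $\psi$ conditional on every $z$.
\end{lemma}

\begin{proof}
If $b$ is a trap, then $b>0$. By \eqref{eq:euler}, the positive vector $\varphi(z):=u'(c(b(z),z))$ satisfies $\varphi\ge K_1\varphi$, so $\rho(1)\le1$.

Given a stationary $\psi$, let $b(z)$ be the essential supremum of wealth conditional on $z$. Stationarity, monotonicity and continuity give \eqref{eq:trap}, where $s(\infty,z)=\infty$ by \eqref{eq:sinf}. By irreducibility, $b$ is either infinite everywhere or finite everywhere. In the second case it is a trap.
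\end{proof}

\subsection{General utility and the threshold}

\begin{proof}[Proof of theorem \ref{t:general}]
We first show that $Q$ is ergodic provided that
\begin{equation}\label{eq:tight}
\{a_t^a\}\text{ is tight for every }a .
\end{equation}
We have $J(z)=\EE_z\hb\hR[u'(\hY)+J(\hz)]$. Induction on $n$ therefore gives $u'(c_n(a,z))\le u'(a)+J(z)$, and the same bound holds for $c$. Let $q(a,z)$ be the probability that savings are positive at all dates, starting from $(a,z)$. This function is increasing in $a$. If $q(a,z)=1$, then $a>0$, and iterating the Euler equality gives
\[
u'(c(a,z))=\EE_z\bigl[B_tR_1\cdots R_t\,u'(c(a_t,z_t))\bigr]\le\sum_{k\ge t}\EE_z[B_kR_1\cdots R_k\,u'(Y_k)]\to0,
\]
which is absurd. So $q<1$ everywhere.

Let $E$ be the event that $s(a_t^a,z_t)>0$ for all $t$. By L\'evy's zero-one law and the Markov property, $q(a_t^a,z_t)\to1$ almost surely on $E$. Given $\epsilon>0$, choose $A$ with $\sup_t\PP\{a_t^a>A\}\le\epsilon$, and then $\delta>0$ with $\pi\{q(A,\cdot)>1-\delta\}\le\epsilon$. Then $\PP\{q(a_t^a,z_t)>1-\delta\}\le2\epsilon$ for all $t$, so $\PP(E)\le2\epsilon$. Hence $\PP(E)=0$. When $s(a_t^a,z_t)=0$, monotonicity gives $s(a_t^0,z_t)=0$ as well, and the two paths coincide from date $t+1$ onward. By lemma~\ref{l:loynes}, $Q$ is ergodic.

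Boundedness in probability implies \eqref{eq:tight}, by integrating over $z_0$. This proves the equivalences.

Now let assumption~\ref{a:growth} hold. Clearly $c_0\ge\alpha a$. Suppose that $c_n\ge\alpha a$ everywhere but $c_{n+1}(a,z)<\alpha(z)a$ at some point. Savings there exceed $(1-\alpha(z))a$, so
\[
u'(\alpha(z)a)<u'(c_{n+1}(a,z))\le\EE_z\hb\hR\,u'\bigl(\alpha(\hz)\hR(1-\alpha(z))a\bigr),
\]
contrary to assumption. Hence $s(a,z)\le(1-\alpha(z))a$, and lemma~\ref{l:linear} gives \eqref{eq:tight}.

Finally, let $r(a,z)$ be the probability that the time averages of $f$ converge to $\psi^*(f)$, starting from $(a,z)$. Birkhoff's theorem, applied to $\{(a_t^*,z_t)\}$, gives $\psi^*(r)=1$. Since $r=Q^tr\to\psi^*(r)$, we have $r\equiv1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:patient}]
If $\rho(1)<1$, then $J\le C\sum_{t\ge0}K_1^t1<\infty$ and theorem~\ref{t:general} applies. Suppose that $\rho(1)>1$ and that $Q$ is bounded in probability. By lemmas~\ref{l:loynes} and~\ref{l:support}, the event $E:=\{a_0^*\ge a,\ z_0=z\}$ has positive probability for every $(a,z)$. On $E$ we have $0\le a_t^a-a_t^0\le a_t^*-a_t^0$, which tends to zero in probability. Given $z_0=z$, the variable $a_t^a-a_t^0$ is independent of $E$. So it tends to zero in probability given $z_0=z$, for each $z$. Now apply lemma~\ref{l:loynes}.
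\end{proof}

\begin{proof}[Proof of theorem \ref{t:threshold}]
In case (ii), fix $\epsilon\in(0,1)$. By proposition~\ref{p:rv}, $s\le(1+\epsilon)\bar sa+C$ everywhere, and $s\ge(1-\epsilon)\bar sa$ for large $a$. Taking $\epsilon$ small, the claims follow from lemma~\ref{l:linear} and theorems~\ref{t:general} and~\ref{t:patient}.

Consider case (i) with $\Lambda<0$. Proposition~\ref{p:crra} gives $s\le\bar sa$ and $0\le a_t^a-a_t^0\le aG_1\cdots G_t\to0$. So $Q$ is globally stable by lemmas~\ref{l:loynes} and~\ref{l:linear}. Ergodicity under assumption~\ref{a:imp} follows from theorem~\ref{t:general}.

Now let $\Lambda>0$. Then $\EE\log^-R_1<\infty$, since $R_1\ge G_1$. We have $c(\ha,\hz)\le(\hR+\hY)\max\{s,1\}$, so \eqref{eq:euler} gives
\[
c(a,z)\le D(z)\max\{s(a,z),1\},\qquad D(z):=\bigl[\EE_z\hb\hR(\hR+\hY)^{-\gamma}\bigr]^{-1/\gamma}.
\]
By Jensen's inequality, $\log D(z)\le\EE_z[\log^+(\hR+\hY)+\gamma^{-1}\log^-(\hb\hR)]$. So $\log(1+D)$ is $\pi$-integrable. If $a>1+D(z)$, the display forces $s>1$, and hence $s/a\ge1/(1+D(z))$. For $k\ge2$, put $A_k:=k(1+D)$ and $g_k(z):=s(A_k(z),z)/A_k(z)$. Then $1/(1+D)\le g_k\uparrow\bar s$, $\pi$-almost everywhere. By monotone convergence, $\Lambda_{g_k}>0$ for some $k$. By convexity, $s(a,z)\ge g_k(z)a$ for $a\ge A_k(z)$. Lemma~\ref{l:linear} completes the proof.
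\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of proposition \ref{p:trap}]
A trap $b$ satisfies $\hY\le b(\hz)$. Together with lemma~\ref{l:support}, this proves the first claim. If $\hR$ is unbounded under each $\PP_z$, a trap must have $s(b(z),z)=0$ and $\bar y\le b$. Then $c(a,z)=a$ for $a\le\bar y(z)$, and \eqref{eq:euler} at $a=\bar y(z)$ gives the stated inequality. Conversely, that inequality implies by induction that $c_n(a,z)=a$ for $a\le\bar y(z)$ and all $n$. So $\bar y$ is a trap.
\end{proof}

For the rest of the appendix, $u$ is CRRA, assumption~\ref{a:fin} holds and $\Lambda=0$. Put $S_t:=\log(G_1\cdots G_t)$. When $\rho(1-\gamma)<1$, we have $Kv^\gamma=(\bar sv)^\gamma$, so \eqref{eq:tilt} can be written
\begin{equation}\label{eq:tilt2}
\tE_zX=\EE_z\Bigl[\hb\hR\,\bigl(\hat G\,\bar c(\hz)/\bar c(z)\bigr)^{-\gamma}X\Bigr].
\end{equation}
We first reduce stability to existence of a stationary distribution. Let $s'$ be the right derivative of $s$ in $a$.

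\begin{lemma}\label{l:contract}
If $a_0^*$ is almost surely finite and $\PP\{s'(a_0^*,z_0)<\bar s(z_0)\}>0$, then $Q$ is globally stable.
\end{lemma}

\begin{proof}
Fix $a$ and let $x_t:=|a_t^a-a_t^*|$. By lemma~\ref{l:loynes}, it suffices to show that $x_t\to0$ almost surely. For $x>0$ put
\[
\theta_t(x):=\frac{s(a_t^*+x,z_t)-s(a_t^*,z_t)}{\bar s(z_t)\,x}\in[0,1].
\]
By convexity, $x_{t+1}\le G_{t+1}\theta_t(x)x_t$ whenever $x_t\le x$. By hypothesis, $\theta_0(x)<1$ with positive probability, so $\EE\log[G_1\theta_0(x)]<0$. Thus the products $\prod_{k=1}^nG_{t+k}\theta_{t+k-1}(x)$ tend to zero as $n\to\infty$. Their supremum $N_t(x)$ over $n\ge0$ is finite, at least one, and stationary in $t$. If
\begin{equation}\label{eq:enter}
x_tN_t(x)\le x\qquad\text{for some date $t$ and some integer }x\ge1,
\end{equation}
then by induction $x_{t+n}$ is at most $x_t$ times the $n$-th product, and so tends to zero. It remains to verify \eqref{eq:enter}.

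If $\sigma^2=0$, then $S_n$ is bounded by a constant, by \eqref{eq:mart}. So $N_0(x)\le C$ for all $x$, and \eqref{eq:enter} holds with $t=0$ and $x$ large.

If $\sigma^2>0$, the central limit theorem and stationarity of $N_t(1)$ show that $\PP\{\me^{S_t}N_t(1)<\exp(-t^{1/4})\}\to1/2$. So the event $\{\liminf_t\me^{S_t}N_t(1)=0\}$ has probability at least $1/2$. It is shift-invariant, so it has probability one. Since $x_t\le x_0\me^{S_t}$, \eqref{eq:enter} holds with $x=1$.
\end{proof}

\begin{lemma}\label{l:strict}
If $\sigma^2>0$ and $a_0^*$ is almost surely finite, then $Q$ is globally stable.
\end{lemma}

\begin{proof}
Suppose that the slope condition of lemma~\ref{l:contract} fails. Then, almost surely, $c(\cdot,z_t)$ is affine with slope $\bar c(z_t)$ on $[a_t^*,\infty)$ for all $t$.

If $\rho(1-\gamma)\ge1$, this makes $c$ bounded. But then $\gamma>1$, so the value function is bounded above and $u'(c)=V'\to0$ as $a\to\infty$. This is a contradiction.

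If $\rho(1-\gamma)<1$, put $U_t:=c(a_t^*,z_t)/\bar c(z_t)>0$. From wealth $a_0^*+x$ with $x>0$, savings are positive and next period's wealth is $a_1^*+G_1x$. By \eqref{eq:euler} and \eqref{eq:tilt2}, for $\psi^*$-almost every value of $(a_0^*,z_0)$,
\[
(U_0+x)^{-\gamma}=\tE_{z_0}(U_1/G_1+x)^{-\gamma}\qquad\text{for all }x>0 .
\]
Differentiating in $x$ gives the same identity with exponents $-\gamma-1$ and $-\gamma-2$. The three identities give equality in the Cauchy--Schwarz inequality, so $U_1/G_1=U_0$ almost surely. Then $S_t=\log U_t-\log U_0$ is tight, contradicting $\sigma^2>0$.
\end{proof}

\begin{lemma}\label{l:lamperti}
Let $\sigma^2>0$. If $2\pi(\kappa)>\sigma^2$, then $a_0^*$ is almost surely finite. If $2\pi(\kappa)\le\sigma^2$, then every stationary distribution of $Q$ has bounded support.
\end{lemma}

\begin{proof}
Choose $j$ so that $\hat M:=\log\hat G+j(\hz)-j(z)$ has $\EE_z\hat M=0$. Put $\varsigma(z):=\EE_z\hat M^2$, so that $\pi(\varsigma)=\sigma^2$. Let $L:=\max\{\log a+j(z),1\}$. For large $a$, the increment of $\log a+j(z)$ is
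\[
\Delta=\hat M-e(a,z)+\log\bigl(1+\hY/(\hR s(a,z))\bigr).
\]
The last term is $O(1/a)$ in every $L^p$ norm with $p<\infty$, and $e=O(1/L)$ by proposition~\ref{p:rate}. So all moments of $\Delta$ are bounded as $a\to\infty$, and
\[
\EE_z\Delta=-e(a,z)+O(1/a),\qquad \EE_z\Delta^2=\varsigma(z)+O(L^{-2}).
\]
Put $\vartheta(a,z):=\kappa(z)-L\,e(a,z)$. By proposition~\ref{p:rate}, $\vartheta\to0$ and $\vartheta\ge-CL^{-1/4}$ for large $a$.

For $p\in(1,2]$, let $i_p$ solve the Poisson equation for the vector $(p-1)\varsigma/2-\kappa$, and put
\[
\Phi_p:=L^p+pL^{p-2}i_p(z).
\]
We use Taylor's formula on $\{|\Delta|\le L/2\}$. The complement contributes less than any negative power of $L$. The expected change in $L^p$ is
\[
pL^{p-2}\bigl[(p-1)\varsigma(z)/2-L\,e(a,z)+O(1/L)\bigr],
\]
and that in the second term of $\Phi_p$ is $pL^{p-2}[Pi_p(z)-i_p(z)+O(1/L)]$. Therefore
\begin{equation}\label{eq:drift}
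Q\Phi_p-\Phi_p=pL^{p-2}\bigl[(p-1)\sigma^2/2-\pi(\kappa)+\vartheta+O(1/L)\bigr].
\end{equation}
The functions $\Phi_p$, $Q\Phi_p$ and $Q(\Phi_p^2)$ are bounded on bounded sets of wealth. If $2\pi(\kappa)>\sigma^2$, then $\Phi_2$ satisfies \eqref{eq:foster}, which proves the first claim.

Suppose that $\eta:=\sigma^2/2-\pi(\kappa)\ge0$. Let $p=15/8$ and $\Phi:=\Phi_2-\Phi_p$. By \eqref{eq:drift},
\[
Q\Phi-\Phi=(2-pL^{-1/8})(\eta+\vartheta)+\frac{p\sigma^2}{16}L^{-1/8}+O(1/L).
\]
Since $\vartheta\ge-CL^{-1/4}$, this is strictly positive for large $a$. Choose $D$ so that it is strictly positive on $\{\Phi>D\}$, and put $F:=(\Phi-D)^+$. Then $QF\ge F$ everywhere, with strict inequality where $F>0$. Since $F\sim L^2$ as $a\to\infty$, the moment bounds on $\Delta$ also give $\EE_z(\hat F-F)^2\le C(1+F)$ on $\SS$, where $\hat F:=F(\ha,\hz)$.

For $N\ge1$, the bounded function $\chi(x):=Nx/(N+x)$ on $\RR_+$ satisfies
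\[
\chi(y)-\chi(x)\ge\frac{N^2(y-x)}{(N+x)^2}-\frac{N(y-x)^2}{(N+x)^2}.
\]
If $\psi$ is stationary, then $\chi(\hat F)-\chi(F)$ has mean zero under $\psi$. Hence
\[
\int\frac{N^2}{(N+F)^2}\,(QF-F)\,\mathrm d\psi\le C\int\frac{N(1+F)}{(N+F)^2}\,\mathrm d\psi .
\]
Let $N\to\infty$. The right integrand is at most one and tends to zero. The left integrand increases to $QF-F$. So $QF=F$ almost everywhere under $\psi$. It follows that $\psi\{F>0\}=0$, so the support of $\psi$ is bounded.
\end{proof}

\begin{lemma}\label{l:degenerate}
If $\sigma^2=0$, then $H$ is well defined, and $Q$ is globally stable if and only if $\tau<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mart}, $G_t=h(z_t)/h(z_{t-1})$ with $h=\me^{-j}$. If $\rho(1-\gamma)\ge1$, then $R_t=G_t$, so $K_{1-\gamma}$ is similar to $K_0$. This contradicts $\rho(0)<1$. Hence $\bar c>0$. By \eqref{eq:tilt2},
\begin{equation}\label{eq:similar}
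\tE_z[X/\hR]=\EE_z[\hb\,\varphi(\hz)X]/\varphi(z),\qquad\varphi:=(\bar ch)^{-\gamma}.
\end{equation}
So the matrix in the system defining $H$ is similar to $K_0$. The system has the unique solution $H(z)=\sum_{t\ge1}\tE_z[Y_t/(R_1\cdots R_t)]$.

\smallskip\noindent\textbf{Step 1.}
Let $d(a,z):=c(a,z)/\bar c(z)-a$, which is nonnegative and increasing in $a$. We show that $d\uparrow H$. Since $s=\bar sa-\bar cd$,
\[
\frac{\ha+d(\ha,\hz)}{\hat G}=a+d+X,\qquad
X:=\frac{1}{\bar s(z)}\left[\frac{\hY+d(\ha,\hz)}{\hR}-d\right].
\]
By \eqref{eq:euler} and \eqref{eq:tilt2},
\begin{equation}\label{eq:lin}
1\ge\tE_z\bigl(1+X/(a+d)\bigr)^{-\gamma},
\end{equation}
with equality for large $a$. Jensen's inequality gives $\tE_zX\ge0$, that is, $d\le\tE_z[(\hY+d(\ha,\hz))/\hR]$. Iterating, and using \eqref{eq:similar} and $d\le Ca$, we get $d\le H+C\,\EE_zB_ta_t$. Products of consecutive $G_t$ are bounded, so $a_t\le C(a+Y_1+\cdots+Y_t)$. Since $\rho(0)<1$, it follows that $\EE_zB_ta_t\to0$. Thus $d\le H$.

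Let $d_\infty$ be the limit of $d$ as $a\to\infty$. Uniformly in $a$, $X$ is bounded below by a constant and above by an integrable variable. Subtract one from both sides of the equality in \eqref{eq:lin}, multiply by $a+d$, and let $a\to\infty$. Dominated convergence gives $d_\infty(z)=\tE_z[(\hY+d_\infty(\hz))/\hR]$. So $d_\infty=H$.

\smallskip\noindent\textbf{Step 2.}
Normalized wealth $y_t:=a_t/h(z_t)$ satisfies
\begin{equation}\label{eq:add}
y_{t+1}=y_t+I_{t+1}+r(a_t,z_t),
\end{equation}
where
\[
I_{t+1}:=\frac{Y_{t+1}}{h(z_{t+1})}-\frac{\bar c(z_t)H(z_t)}{\bar s(z_t)h(z_t)},
\qquad r:=\frac{\bar c\,(H-d)}{\bar s\,h}.
\]
Here $\EE I_1=\tau$. The function $r$ is nonnegative and bounded, and it tends to zero as $a\to\infty$.

Suppose that $\tau\ge0$. Then there is a $C$ with $\liminf_t\PP\{I_1+\cdots+I_t\ge-C\}\ge1/2$. If $\tau>0$, this follows from the ergodic theorem. If $\tau=0$, it follows from the central limit theorem when the long-run variance of $\{I_t\}$ is positive, and from \eqref{eq:mart} when that variance is zero. So for each $A$ there is an initial wealth from which $\liminf_t\PP\{y_t\ge A\}\ge1/2$. Global stability would give $\psi^*\{a/h(z)\ge A\}\ge1/2$ for all $A$, which is impossible.

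Suppose that $\tau<0$. Let $i$ solve the Poisson equation for $z\mapsto\EE_zI_1$. Then $\Phi:=a/h(z)+i(z)$ has $Q\Phi-\Phi=\tau+r$, so \eqref{eq:foster} holds and $a_0^*$ is finite. If $s'(a_0^*,z_0)=\bar s(z_0)$ almost surely, then $d(\cdot,z_t)$ is constant on $[a_t^*,\infty)$, and so $r(a_t^*,z_t)=0$ for all $t$. By \eqref{eq:add}, $a_t^*/h(z_t)\to-\infty$, which is absurd. Hence lemma~\ref{l:contract} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
Theorem~\ref{t:threshold} covers $\Lambda\ne0$, and lemma~\ref{l:degenerate} covers $\Lambda=\sigma^2=0$. Let $\Lambda=0$ and $\sigma^2>0$. Since $\kappa=0$ unless $\rho(1-\gamma)=1$, condition (c) is then equivalent to $2\pi(\kappa)>\sigma^2$. If a trap $b$ exists, then $a_0^*\le b(z_0)$. If (c) holds, then $a_0^*$ is finite by lemma~\ref{l:lamperti}. In either case $Q$ is globally stable by lemma~\ref{l:strict}. If neither (b) nor (c) holds, a stationary distribution would have bounded support by lemma~\ref{l:lamperti} and unbounded support by lemma~\ref{l:support}. So none exists.
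\end{proof}

\end{document}
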